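\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\PP{\mathbb P}
\newcommand\ZZ{\mathbb Z}
\newcommand\RR{\mathbb R}
\newcommand\mo{\mathcal O}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Sym}{Sym}
\begin{document}

\title[Large volume and few sections]
{Calabi-Yau and Fano manifolds with large volume and few sections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J32, 14J45, 14C20, 14C40, 14M25}
\begin{abstract}
We construct Calabi-Yau and Fano manifolds on which a very ample line bundle has far
fewer sections than the leading term of the Riemann-Roch formula predicts. For nef and
big line bundles on Calabi-Yau manifolds this happens in every dimension $n\ge7$.
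\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

The effective non-vanishing conjecture of Ambro \cite{Ambro} and Kawamata
\cite{Kawamata} predicts that every nef and big line bundle $L$ on a complex projective
manifold $X$ with trivial canonical bundle has a section. The higher cohomology of $L$
vanishes, so that for $n=\dim X$
\[
h^0(X,L)=\frac{L^n}{n!}+\sum_{j=2}^{n}\frac{\td_j(X)\cdot L^{n-j}}{(n-j)!}.
\]
The most direct way to prove the conjecture would be to show that the leading term is a
lower bound, that is
\begin{equation}\label{eq:main}
h^0(X,L)\ \ge\ \frac{L^n}{n!}.
\end{equation}

For abelian varieties \eqref{eq:main} is an equality. In dimension at most $4$ it
follows from the inequality $c_2(X)\cdot L^{n-2}\ge0$ (see \cite{Miyaoka}). Cao and Jiang
\cite{CJ} proposed to attack the conjecture by proving that all terms of the above sum
are non-negative. They did this for the term $j=4$ on hyperk\"ahler manifolds and on
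general complete intersections in products of projective spaces. Jiang \cite{Jiang} then
showed that the Riemann-Roch polynomial of a hyperk\"ahler manifold has positive
coefficients, which gives \eqref{eq:main} for all of these manifolds. Both sides of
\eqref{eq:main} are multiplicative in products and in \'etale covers. By the
Beauville-Bogomolov decomposition \cite{Beauville}, the remaining case is therefore that
of \emph{Calabi-Yau manifolds}, by which we mean simply connected projective manifolds with
$K_X=0$ and $H^q(\mo_X)=0$ for $0<q<n$. For recent work on non-vanishing itself see
e.g.\ \cite{Prz}.

Single coefficients of the Hilbert polynomial of a toric manifold can be negative, by
work of Castillo, Liu, Nill and Paffenholz \cite{CLNP} and of Ferroni \cite{Ferroni}.
This does not decide \eqref{eq:main}, since the positive terms may compensate for them. We
know of no earlier example of a Calabi-Yau manifold, or of an anticanonically polarized
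Fano manifold, which violates \eqref{eq:main}. We shall show that the inequality is false
for both classes, and that it cannot be repaired by a constant factor, by taking a root
of the right hand side, or by passing to a fixed multiple of $L$.

All our examples come from the join construction of Section~\ref{sec:join}, under which
numbers of sections are added while degrees are multiplied. In Section~\ref{sec:double}
we take double covers of a join, branched along a normal crossing divisor, and resolve
them by the method of Cynk and Hulek \cite{CH}. This gives Calabi-Yau counterexamples in
every dimension $n\ge7$ (Theorem~\ref{thm:seven}). The first of them has
$h^0(L)=1122$ and $L^7/7!=1234.8$.

In high dimension the gap becomes very large. For every $c>0$ we obtain in
Section~\ref{sec:nef} Calabi-Yau $n$-folds with a nef and big line bundle such that
$L^n/n!\ge n^{cn}$, whereas $h^0(L)=n^{O(\log n)}$. The multiples $tL$ of this line bundle
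violate \eqref{eq:main} by a factor $n^{cn}$ for all $t$ up to order $n/\log n$. For
globally generated line bundles this range is optimal up to the logarithm
(Proposition~\ref{prop:lower}).

The last series of examples concerns very ample line bundles. We prove in
Theorem~\ref{thm:ample} that for every $\varepsilon>0$ and all large $n$ there are
Calabi-Yau $n$-folds with a very ample $L$, and Fano $n$-folds with very ample $L=-K_X$,
such that
\[
h^0(X,L)\le 12^n\quad\text{and}\quad \frac{L^n}{n!}\ge n^{(1-\varepsilon)n}.
\]
Here we use the Fano manifolds of high degree found by Debarre \cite{Debarre} as
building blocks.

We do not settle the non-vanishing conjecture, as all our line bundles are globally
generated. We also leave open whether \eqref{eq:main} holds in dimensions $5$ and $6$.

\section{The join construction}
\label{sec:join}

We work over $\mathbb C$, write line bundles additively and usually omit pullbacks from
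the notation. For a nef and big line bundle $L$ on an $n$-fold $X$ we put
\[
\delta(L)=\frac{n!\,h^0(X,L)}{L^n},
\]
so that \eqref{eq:main} says $\delta(L)\ge1$. On a smooth projective toric variety every
nef line bundle is globally generated and every ample line bundle is very ample
\cite[Chapter~6]{CLS}. By the vanishing theorem we mean the statement that
$H^q(K_W+N)=0$ for $q>0$, whenever $N$ is nef and big on a projective manifold $W$
\cite[Theorem~4.3.1]{Laz}.

Let $E=N_1\oplus\dots\oplus N_k$ be a sum of line bundles on a projective manifold $T$.
Denote by $p:\PP(E)\to T$ the bundle of rank one quotients and by $\xi$ its tautological
class. Then $p_*\mo(t\xi)=\Sym^tE$ for $t\ge0$, and
\begin{equation}\label{eq:bundle}
-K_{\PP(E)}=k\xi-K_T-\sum_i N_i,\qquad
\xi^{\dim\PP(E)}=\sum_{|a|=\dim T}N_1^{a_1}\cdots N_k^{a_k}.
\end{equation}
Here and below $a=(a_1,\dots,a_k)$ runs through tuples of non-negative integers and
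$|a|=\sum a_i$. The class $\xi$ is nef, resp.\ ample, if all $N_i$ are. If $T$ is toric,
then so is $\PP(E)$.

Now let $B$ be a smooth projective toric variety of dimension $d\ge1$, and let $A$ be a
nef and big line bundle on $B$. For a divisor class $N$ on $B$ we write $N_i$ for its
pullback from the $i$-th factor of $B^k$. For $k\ge2$ we call
\[
J=\PP(A_1\oplus\dots\oplus A_k)\longrightarrow B^k
\]
the \emph{join} of $k$ copies of $(B,A)$. It has dimension $k(d+1)-1$. In terms of
lattice polytopes this is the familiar free join \cite{HT}, of which the tetrahedra of
Reeve \cite{Reeve} are the classical prototype.

\begin{lemma}\label{lem:join}
Let $H$ be a nef line bundle on $B$ and put $\Lambda=\xi+H_1+\dots+H_k$. Then $\xi$ and
$\Lambda$ are nef, and $\Lambda$ is ample if $H$ is. Moreover
\[
-K_J=k\xi+\sum_{i=1}^k(-K_B-A)_i,\qquad \xi^{\dim J}=(A^d)^k,
\]
and for $t\ge0$
\[
h^0(J,t\Lambda)=\sum_{|a|=t}\ \prod_{i=1}^k h^0(B,a_iA+tH).
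\]
\end{lemma}

\begin{proof}
The class $\Lambda$ is the tautological class of the sum of the line bundles
$A_i+H_1+\dots+H_k$. These are nef, and ample if $H$ is. The formulae for $-K_J$ and for
the degree follow from \eqref{eq:bundle}, because $A_1^d\cdots A_k^d$ is the only non-zero
monomial of degree $kd$ in the $A_i$. The last formula is the K\"unneth formula for the
summands of the $t$-th symmetric power.
\end{proof}

For $H=0$ this gives $h^0(J,\xi)=k\,h^0(B,A)$, which is to be compared with the degree
$(A^d)^k$. The next result transfers these numbers to a hypersurface. The factors $\PP^1$
in its proof only serve to adjust the dimension.

\begin{prop}\label{prop:hyp}
Let $\iota\in\{0,1\}$, and assume that $H$ and $-K_B-A-(\iota+1)H$ are nef. Let $k\ge3$,
$m\ge0$ and $n=k(d+1)+m-2$. Then there is a projective manifold $X$ of dimension $n$ with
a globally generated and big line bundle $L$ such that $K_X=-\iota L$,
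\[
L^n\ge(A^d)^k,\qquad
h^0(X,tL)\le(t+1)^m\sum_{|a|=t}\ \prod_{i=1}^k h^0(B,a_iA+tH)
\]
for all $t\ge1$. If $H$ is ample, then $L$ is very ample. If $\iota=0$, then $X$ is a
Calabi-Yau manifold.
\end{prop}

\begin{proof}
Let $W=J\times(\PP^1)^m$, which has dimension $n+1$. Denote by $F_1,\dots,F_m$ the classes
of points on the factors $\PP^1$, and put
\[
L=\Lambda+F_1+\dots+F_m,\qquad D=-K_W-\iota L.
\]
The class $L$ is nef, and ample if $H$ is. Expanding the power we see that
$L^{n+1}\ge\xi^{\dim J}=(A^d)^k>0$. By Lemma~\ref{lem:join}
\[
D-L=(k-\iota-1)\xi+\sum_i\bigl(-K_B-A-(\iota+1)H\bigr)_i+(1-\iota)\sum_jF_j,
\]
which is nef. Hence $D$ is globally generated and big.

Let $X\in|D|$ be a general member. It is smooth, and $K_X=-\iota L|_X$ by adjunction.
Since $H^q(\mo_W)=0$ for $q>0$ and $H^q(W,-D)=0$ for $q\le n$, the manifold $X$ is
connected and $H^q(\mo_X)=0$ for $0<q<n$. We have
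\[
(L|_X)^n=L^n\cdot D\ge L^{n+1}\ge(A^d)^k.
\]
As $tL-D=K_W+(t+\iota)L$, the vanishing theorem shows that $H^0(W,tL)\to H^0(X,tL)$ is
surjective for $t\ge1$. The bound for the number of sections now follows from
Lemma~\ref{lem:join}.

It remains to see that $X$ is simply connected. Let $\varphi$ be the morphism defined by
$|D|$, and let $\phi(j)$ be the dimension of the set of points over which the fibre of
$\varphi$ has dimension $j$. The Lefschetz theorem with large fibres
\cite[Part~II, \S1.1]{GM} states that $\pi_i(X)\to\pi_i(W)$ is an isomorphism for
\[
i<\dim W-1-\max_j\bigl(2j+\phi(j)-\dim W\bigr).
\]
Thus it suffices to check that $2j+\phi(j)\le2n-1$ for all $j$. This is clear for $j=0$,
because $n\ge4$. For $j\ge1$ we have $j+\phi(j)\le n$, since $\varphi$ is generically
finite. Finally, $j\le n-1$. Indeed, every prime divisor of $W$ contains a curve lying in
a fibre $\PP^{k-1}$ of $W\to B^k\times(\PP^1)^m$, as $k\ge3$, and $D$ is ample on these
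fibres. So no divisor is contracted to a point, and $\pi_1(X)=\pi_1(W)$ is trivial.
\end{proof}

\section{Double covers of dimension at least seven}
\label{sec:double}

In low dimension it is more economical to use double covers than hypersurfaces. The
reason is that the branch divisor is allowed to have fixed components, and so $A$ can be
taken larger than $-K_B$. We need the following case of the resolution procedure of Cynk
and Hulek \cite[Propositions~2.1 and 5.6]{CH}, whose short proof we include.

\begin{lemma}\label{lem:double}
Let $W$ be a rational projective manifold of dimension $n$ and let $D\in|-2K_W|$ be a
non-zero reduced divisor with simple normal crossings. Then the double cover of $W$
branched along $D$ has a projective resolution $X$ with $K_X=0$ and $H^q(\mo_X)=0$ for
$0<q<n$. For every line bundle $L$ on $W$
\[
h^0(X,L)=h^0(W,L)+h^0(W,K_W+L).
\]
\end{lemma}

\begin{proof}
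Blow up the intersection of two components of $D$, and let $E$ be the exceptional divisor.
The strict transform of $D$ is its pullback minus $2E$, and so it is again
antibicanonical. It still has simple normal crossings, and the two chosen components have
become disjoint. Doing this for all pairs of components, we obtain a birational morphism
$\sigma:Y\to W$ and a smooth divisor in $|-2K_Y|$. Let $\pi:X\to Y$ be the double cover
branched along it. Then $K_X=0$ and $\pi_*\mo_X=\mo_Y\oplus\mo_Y(K_Y)$. The remaining
assertions follow from Serre duality and from $\sigma_*\mo_Y(K_Y)=\mo_W(K_W)$.
\end{proof}

Our building block is a resolution of the weighted projective space $\PP(1,1,12,28)$.

\begin{lemma}\label{lem:block}
There is a smooth projective toric threefold $B$ with a nef line bundle $A$ and a
non-zero reduced torus invariant divisor $\Delta$ such that
\[
-2K_B\sim A+\Delta,\qquad A^3=1764,\qquad h^0(B,A)=561.
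\]
\end{lemma}

\begin{proof}
Consider the following vectors $v_1,\dots,v_7$ in $\ZZ^2$:
\[
(1,0),\ (0,1),\ (-1,-2),\ (-3,-7),\ (-2,-5),\ (-1,-3),\ (0,-1).
\]
They go once around the origin, and any two cyclically consecutive ones have determinant
$1$. Put $w_i=(0,v_i)\in\ZZ^3$, $u=(1,0,0)$ and $u'=(-1,-12,-28)$. The cones spanned by
one of $u,u'$ and two consecutive $w_i$ form a unimodular fan. Its toric variety $B$ is a
bundle of toric surfaces over $\PP^1$, and hence is projective.

The normal fan of the lattice simplex
\[
P=\{(x,y,z)\in\RR_{\ge0}^3:\ x+12y+28z\le84\}
\]
has the rays $u,u',w_1,w_2$. Since $u+u'=4w_4$, the fan of $B$ refines the star subdivision
of this normal fan at $w_4$. Therefore $P$ defines a nef line bundle $A$ on $B$. The
vertices of $P$ are $0$, $(84,0,0)$, $(0,7,0)$ and $(0,0,3)$, so that
$A^3=84\cdot7\cdot3=1764$. Counting the lattice points with $z=0,1,2,3$ gives
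\[
h^0(B,A)=344+165+51+1=561.
\]

Let $c=(2,2,2)$. Then $A$ is linearly equivalent to the invariant divisor whose
coefficient at a ray $\rho$ is $\langle c,\rho\rangle-\min_P\langle\,\cdot\,,\rho\rangle$.
For $u,u',w_1,w_2$ this coefficient equals $2$. For $w_3,\dots,w_7$ the minima are
$-7,-21,-15,-9,-3$, while the values at $c$ are $-6,-20,-14,-8,-2$, and so the coefficient
equals $1$. Thus we can take for $\Delta$ the sum of the five divisors corresponding to
$w_3,\dots,w_7$.
\end{proof}

\begin{theorem}\label{thm:seven}
For every $n\ge7$ there is a Calabi-Yau manifold $X$ of dimension $n$ with a globally
generated and big line bundle $L$ such that $h^0(X,L)<L^n/n!$.
\end{theorem}

\begin{proof}
Let $J$ be the join of two copies of the pair $(B,A)$ of Lemma~\ref{lem:block}. It is a
$\PP^1$-bundle over $B\times B$ with two disjoint invariant sections $S_i\in|\xi-A_i|$. By
Lemma~\ref{lem:join}
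\[
-2K_J\sim4\xi+\sum_{i=1}^2(\Delta_i-A_i)\sim2\xi+S_1+S_2+\Delta_1+\Delta_2.
\]
Put $m=n-7$ and $W=J\times(\PP^1)^m$, and let $G$ be a general member of the base point
free system $|2\xi+4\sum F_j|$. By Bertini's theorem
\[
D=G+S_1+S_2+\Delta_1+\Delta_2\in|-2K_W|
\]
is reduced and has simple normal crossings. Let $X$ be the manifold given by
Lemma~\ref{lem:double}.

We take $L=\xi+M\sum F_j$, where $M$ is a positive integer. The class $K_W+L$ has degree
$-1$ on the fibres of $W\to T=B\times B\times(\PP^1)^m$, and so it has no sections.
Consequently
\[
h^0(X,L)=2\cdot561\,(M+1)^m=1122\,(M+1)^m.
\]
On the other hand, on the double cover $X$ we have
\[
\frac{L^n}{n!}=\frac{2\cdot1764^2}{7!}\,M^m=1234.8\,M^m,
\]
which is the larger number as soon as $M$ is large enough.

We still have to show that $X$ is simply connected. Let $f:X\to T$ be the projection. Its
general fibre $C$ is a double cover of $\PP^1$ branched in four points. The ramification
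divisor $R\subset X$ over $S_1$ is smooth and birational to $T$, hence simply connected.
Choose a dense Zariski open set $U\subset T$ over which $f$ is a fibre bundle and $R$ is a
section. Then $\pi_1(f^{-1}(U))$ is generated by the images of $\pi_1(C)$ and of
$\pi_1(R\cap f^{-1}(U))$. It surjects onto $\pi_1(X)$, which is therefore generated by
the image of $\pi_1(C)$.

Now let $z\in T$ be a general point of a component of $\Delta_1$. The line over $z$ lies
in one component of $D$, and it meets the others transversally in four distinct points.
The fibre of $Y\to T$ over $z$ consists of this line and four exceptional lines, each of
which meets the branch divisor in two points. Hence $f^{-1}(z)$ is a tree of five smooth
rational curves. It has a simply connected neighbourhood in $X$, and this neighbourhood
contains fibres over $U$. Thus the image of $\pi_1(C)$ is trivial.
\end{proof}

\section{Nef and big line bundles in high dimension}
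\label{sec:nef}

We now let the number of factors of the join grow. For this we need building blocks of
small dimension and large anticanonical degree. Let $B_0$ be a point, and define
inductively
\[
B_{j+1}=\PP\bigl(\mo_{B_j}\oplus\mo_{B_j}(-K_{B_j})\bigr).
\]

\begin{lemma}\label{lem:tower}
The class $A=-K_{B_d}$ is nef and has degree $V=2^{d(d+1)/2}$. For all integers $a\ge0$
we have $h^0(B_d,aA)\le(2^dV)^a$.
\end{lemma}

\begin{proof}
Let $\zeta$ be the tautological class of $B_{j+1}$. By \eqref{eq:bundle} we have
$-K_{B_{j+1}}=2\zeta$ and $\zeta^{j+1}=(-K_{B_j})^j$. The first two assertions follow by
induction. Put $f_j(a)=h^0(B_j,-aK_{B_j})$. This function is non-decreasing in $a$, and
\[
f_{j+1}(a)=\sum_{i=0}^{2a}f_j(i)\le(2a+1)f_j(2a).
\]
Therefore
\[
f_d(a)\le\prod_{j=1}^d(2^ja+1)\le V(a+1)^d\le2^{ad}V.
\]
This proves the bound for $a\ge1$, and for $a=0$ it is trivial.
\end{proof}

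\begin{theorem}\label{thm:nef}
Let $n,d\ge1$ be integers such that $k=\lfloor(n+2)/(d+1)\rfloor\ge3$. Then there is a
Calabi-Yau manifold $X$ of dimension $n$ with a globally generated and big line bundle $L$
such that
\[
L^n\ge2^{kd(d+1)/2}\quad\text{and}\quad
h^0(X,tL)\le\bigl(n\,2^{d(d+5)/2}\bigr)^t\quad\text{for all }t\ge1.
\]
\end{theorem}

\begin{proof}
We apply Proposition~\ref{prop:hyp} with $B=B_d$, $A=-K_B$, $H=0$, $\iota=0$ and
$m=n+2-k(d+1)$. Note that $0\le m\le d$ and $k\le n$. The proposition gives $L^n\ge V^k$.
There are at most $k^t$ tuples $a$ with $|a|=t$, and by Lemma~\ref{lem:tower} each of them
contributes at most $(2^dV)^t$. Since $(t+1)^m\le2^{dt}$, we obtain
$h^0(X,tL)\le(k\,2^{2d}V)^t$.
\end{proof}

\begin{cor}\label{cor:nef}
For every $c>0$ there is a constant $b>0$ with the following property. For all large $n$
there is a Calabi-Yau $n$-fold $X$ with a globally generated and big line bundle $L$ such
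that
\[
h^0(X,L)\le n^{b\log n},\qquad \frac{L^n}{n!}\ge n^{cn},
\]
and $\delta(tL)\le n^{-cn}$ for $1\le t\le n/(b\log n)$.
\end{cor}

\begin{proof}
Take $d=\lceil4(c+1)\log_2n\rceil$ in Theorem~\ref{thm:nef}. For large $n$ we have
$k\ge3$, $k(d+1)\ge3n/4$ and $n\,2^{d(d+5)/2}\le2^{d^2}$. Hence $L^n\ge2^{3dn/8}$ and
$h^0(X,tL)\le2^{d^2t}$. This gives the first two inequalities. For $t\le n/(8d)$ it also
gives
\[
\delta(tL)\le n!\,2^{dn/8-3dn/8}\le n^n\,n^{-(c+1)n}=n^{-cn}.\qedhere
\]
\end{proof}

\begin{remark}
If one only wants to make $\delta(L)$ small, then it is better to use few factors of large
dimension. The choice $d=\lfloor(n+2)/3\rfloor-1$ gives $k=3$ for large $n$, and
$\delta(L)\le2^{-(1/9-o(1))n^2}$.
\end{remark}

\section{Very ample line bundles}
\label{sec:ample}

In order to make $L$ ample we have to add an ample class $H$ on every factor of the join.
The numbers $h^0(B,H)$ then get multiplied with each other. So we need a building block on
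which $H$ has few sections, while $-K_B$ exceeds $H$ by a large multiple of a class of high
degree. The projective bundles used by Debarre \cite[\S5.11]{Debarre} have this property.

For $r,s\ge2$ let
\[
B=\PP\bigl(\mo_{\PP^s}^{\oplus r}\oplus\mo_{\PP^s}(s-1)\bigr),\qquad d=\dim B=r+s.
\]
Denote by $\eta$ the tautological class and by $h$ the hyperplane class of $\PP^s$, and put
\[
A=(r-1)\eta,\qquad H=\eta+h.
\]

\begin{lemma}\label{lem:debarre}
The class $A$ is nef, $H$ is ample and $-K_B=A+2H$. Moreover $A^d=(r-1)^d(s-1)^s$, and for
all integers $a\ge0$ and $t\ge1$
\[
h^0(B,aA+tH)\le(6t\,r^a)^d.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:bundle} we have $-K_B=(r+1)\eta+2h$ and $\eta^d=(s-1)^s$. The class $H$ is the
tautological class of $\mo(1)^{\oplus r}\oplus\mo(s)$, and hence is ample.

Write $aA+tH=\alpha\eta+th$, where $\alpha=a(r-1)+t\ge t$. The direct image of this line
bundle on $\PP^s$ is a sum of $\binom{\alpha+r}{r}$ line bundles of degree at most
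$\alpha(s-1)+t\le\alpha s$. Therefore
\[
h^0(B,aA+tH)\le\binom{\alpha+r}{r}\binom{(\alpha+1)s}{s}
\le(\alpha+1)^r\bigl(3(\alpha+1)\bigr)^s\le\bigl(3(\alpha+1)\bigr)^d.
\]
Finally, $\alpha+1\le r^a+t\le2t\,r^a$ by Bernoulli's inequality.
\end{proof}

\begin{theorem}\label{thm:ample}
Let $0\le\theta<1/2$ and $\varepsilon>0$. For all large $n$ there is a Calabi-Yau $n$-fold
$X$ with a very ample line bundle $L$ such that
\[
\frac{L^n}{n!}\ge n^{(1-2\theta-\varepsilon)n}\quad\text{and}\quad
h^0(X,tL)\le(12t)^n\quad\text{for }1\le t\le n^\theta.
\]
There is also a Fano $n$-fold $X$ such that $L=-K_X$ is very ample and satisfies the same
inequalities.
\end{theorem}

\begin{proof}
We choose
\[
k=\lceil n^\theta\log_2n\rceil,\quad d=\Bigl\lfloor\frac{n+2}{k}\Bigr\rfloor-1,\quad
r=\Bigl\lceil\frac{d}{\log n}\Bigr\rceil,\quad s=d-r,
\]
and $m=n+2-k(d+1)$, so that $0\le m<k$. For large $n$ we have $3\le k\le n$ and
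$2\le r,s\le n$. By Lemma~\ref{lem:debarre} the assumptions of
Proposition~\ref{prop:hyp} are satisfied for both values of $\iota$. We obtain a
Calabi-Yau manifold for $\iota=0$ and a Fano manifold with $L=-K_X$ for $\iota=1$. In both
cases $L$ is very ample and
\[
L^n\ge(r-1)^{kd}(s-1)^{ks}.
\]
As $n$ tends to infinity, both $kd$ and $ks$ are asymptotic to $n$, and both $\log(r-1)$
and $\log(s-1)$ are asymptotic to $(1-\theta)\log n$. Hence
$L^n\ge n^{(2-2\theta-\varepsilon)n}$ for large $n$. Since $n!\le n^n$, this proves the
first inequality.

Now let $1\le t\le n^\theta$. Then $n^t\le2^k$, and so $k^t\le2^k$ and $r^t\le2^k$. By
Lemma~\ref{lem:debarre} every tuple $a$ with $|a|=t$ satisfies
\[
\prod_{i=1}^kh^0(B,a_iA+tH)\le(6t)^{kd}\,r^{td}\le(12t)^{kd}.
\]
There are at most $k^t$ such tuples, and $kd+m=n+2-k$. Consequently
\[
h^0(X,tL)\le(2t)^m\,2^k\,(12t)^{kd}\le2^k(12t)^{n+2-k}\le(12t)^n,
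\]
where the last step uses $k\ge3$.
\end{proof}

\begin{cor}
Fix an integer $t\ge1$. There are no constants $c,\gamma>0$ such that
\[
h^0(X,tL)\ge c^n\left(\frac{(tL)^n}{n!}\right)^{\gamma}
\]
holds for all $n$ and all Calabi-Yau $n$-folds $X$ with a very ample line bundle $L$. The
same is true for Fano $n$-folds with $L=-K_X$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:ample} with $\theta=\varepsilon=1/4$. For large $n$ the left hand
side is at most $(12t)^n$, whereas the right hand side is at least $c^nn^{\gamma n/4}$.
\end{proof}

\begin{remark}
In these examples the terms $\td_j(X)\cdot L^{n-j}/(n-j)!$ with $j\ge1$ add up to
$-(1-\delta(L))L^n/n!$. Thus they not only include negative ones, but cancel all except a
fraction $n^{-(1-o(1))n}$ of the leading term when $\theta=0$.
\end{remark}

\subsection{A lower bound for large multiples}
\label{sec:lower}

We close with a standard estimate in the opposite direction, which shows how far results
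such as Corollary~\ref{cor:nef} can be extended.

\begin{prop}\label{prop:lower}
Let $X$ be a projective manifold of dimension $n$ with $K_X=0$, and let $L$ be globally
generated and big. Then
\[
h^0(X,tL)\ge\binom{t-1}{n}L^n\quad\text{for all }t\ge1.
\]
In particular $\delta(tL)\ge2^{-n}$ for $t\ge2n$.
\end{prop}

\begin{proof}
Let $X=X_0\supset X_1\supset\dots\supset X_n$ be the successive intersections of general
members of $|L|$. Then $X_j$ is smooth with $K_{X_j}=jL$, the restriction of $L$ to $X_j$
is nef and big, and $X_n$ consists of $L^n$ points. By the vanishing theorem
$\chi(X_j,(j+1)L)\ge0$. The relations
\[
\chi(X_{j+1},tL)=\chi(X_j,tL)-\chi(X_j,(t-1)L)
\]
show that this number is the $j$-th forward difference of the polynomial $\chi(X,tL)$ at
$t=1$. Newton's formula now gives
\[
h^0(X,tL)=\sum_{j=0}^n\binom{t-1}{j}\chi\bigl(X_j,(j+1)L\bigr)\ge\binom{t-1}{n}L^n.
\]
For $t\ge2n$ we have $n!\binom{t-1}{n}\ge(t-n)^n\ge(t/2)^n$.
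\end{proof}

Hence the range $t\le n/(b\log n)$ in Corollary~\ref{cor:nef} cannot be extended to
$t=2n$. For very ample line bundles we do not know whether the condition $\theta<1/2$ in
Theorem~\ref{thm:ample} can be relaxed.

\end{document}
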